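\documentclass[pra,amsmath,amssymb,nofootinbib]{revtex4-2}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tolocc}{\leadsto_{\rm LOCC}}
\newcommand{\toloccq}{\leadsto_{\rm LOCCq}}
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}

\begin{document}

\title{The Extra Power of LOCCq Transformations of Mixed States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asymptotic conversions of entangled states can be defined using only local operations and classical communication (LOCC), or with the help of a sublinear amount of quantum communication (LOCCq). Thapliyal and Smolin proved that the two definitions agree for pure states and asked whether they agree for mixed states. In this paper we show that {\em LOCCq is strictly more powerful than asymptotic LOCC} for any number $m\ge3$ of parties. We give finite dimensional states $\rho$ and $\sigma$ such that $O(\sqrt n\log^3n)$ qubits of communication suffice to turn $n$ copies of $\rho$ into $n$ copies of $\sigma$, while every LOCC protocol either loses a fixed fraction of the copies or makes a fixed error. We first prove that a certain correlation between classical samples cannot be removed without revealing a linear amount of information. We then encode the samples in states for which revealing information costs entanglement. As applications we show that catalysis can raise an asymptotic conversion rate, that correlations between the output copies can do so too, and that LOCC rates are not continuous. Finally we discuss the two-party case, which remains open.
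\end{abstract}

\maketitle

\section{Introduction}

Entanglement is quantified by comparing states: one asks how many copies of a target can be made from many copies of a source. The answer depends on the allowed operations. Besides asymptotic LOCC, Bennett {\em et al.}~\cite{BPRST} introduced two larger classes. LOCCq adds $o(n)$ qubits of communication for $n$ copies, and CLOCC adds a catalyst. Thapliyal and Smolin~\cite{TS} proved that LOCCq gives nothing new for multipartite pure states, or for sources from which Cat states can be distilled. They left the other mixed states as an open problem.

To our knowledge the problem has stayed open. Vrana's characterization of conversion rates builds the sublinear assistance into the definition~\cite{Vrana}. The known results on related kinds of help point towards equality. Correlated catalysts do not increase the bipartite distillable entanglement~\cite{GKS,APS}. Neither such catalysts nor correlations between the output copies lower the entanglement cost~\cite{Wyderka,Schmitt,PG}. In these results one end of the conversion is pure.

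In this paper we show that {\em for three or more parties, a sublinear amount of quantum communication can strictly increase the rate of conversion between mixed states}. The source is a correlated state of two blocks, and the target is the product of its two marginals. Shuffling the blocks removes almost all of the correlation. What remains is a fluctuation of size $\sqrt n$ in a count that no party can see. Quantum counting~\cite{BHMT} measures this fluctuation with about $\sqrt n$ qubits, and it can then be corrected. With classical messages the same measurement is an instance of the Gap-Hamming problem, which needs linear communication~\cite{CR}. Most of the work lies in proving that no LOCC protocol can avoid this measurement or afford it. We first prove a classical version of that statement, and then transfer it to LOCC. We end with consequences for catalysis and for the continuity of rates.

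\section{Hidden Fluctuations and Classical Communication}

We begin with the classical tool. Logarithms are to base 2, $d_H$ is the Hamming distance, and $\ip ab=\sum_ja_jb_j$. The distance between distributions is the total variation distance, and that between states is half the trace norm of their difference.

Our first lemma says that a transcript carrying little information cannot predict an inner product. It is a second moment form of the Gap-Hamming bound of Chakrabarti and Regev~\cite{CR}. Related information theoretic bounds appear in~\cite{HLPS,SY}. We prove the form that we need.

\begin{lem}\label{lem:gh}
Let $a,b\in\{\pm1\}^n$ be independent and uniform, and suppose that they are also independent conditioned on a random variable $Y$. Then
\begin{equation}
\E\big(\E[\ip ab\,|\,Y]\big)^2\le 6\,I(Y;ab).
\end{equation}
\end{lem}
\noindent{\em Proof}: Put $T=\ip ab$. Until the last sentence, all quantities are conditioned on one value of $Y$. Let $\xi_j=a_j-\E[a_j|a_{<j}]$ and $\zeta_j=b_j-\E[b_j|b_{<j}]$, and define the matrices $\mathsf A_{ij}=\E[a_i\xi_j]$ and $\mathsf B_{ij}=\E[b_i\zeta_j]$. Write $\alpha=n-\tr\mathsf A$ and $\beta=n-\tr\mathsf B$.

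The $\xi_j$ are orthogonal and $\E\xi_j^2\le1$. Bessel's inequality therefore gives $\|\mathsf A\|_F^2\le n$ in the Frobenius norm, so $\|\mathsf A-\openone\|_F^2\le2\alpha$. Since $1-\mathsf A_{jj}=\E(\E[a_j|a_{<j}])^2$, Pinsker's inequality gives $\alpha\le2\ln2\,(n-H(a))$. The same bounds hold for $\mathsf B$, $\beta$ and $b$.

By independence, $W=\sum_j\xi_j\zeta_j$ has mean zero and $\E W^2\le n$. Moreover
\[
\E[TW]=\ip{\mathsf A}{\mathsf B}_F=n-\alpha-\beta+\ip{\mathsf A-\openone}{\mathsf B-\openone}_F\ge n-2(\alpha+\beta).
\]
Hence $\operatorname{Var}T\ge2\E[TW]-\E W^2\ge n-8\ln2\,(2n-H(ab))$. Averaging over $Y$ and subtracting from the unconditional variance $n$ proves the lemma.\done

Next we define the samples. Fix an integer $L$. A {\em site} consists of two independent uniform strings $X^+,X^-\in\{0,1\}^L$ and two independent uniform signs $s,t$. It has two {\em views},
\begin{equation}
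u=(s,X^s),\qquad v=(t,X^t),
\end{equation}
whose joint law we call $Q$. Thus the views contain the same string if $st=1$, and independent strings otherwise. A {\em linked pair} consists of two sites conditioned on $s_1t_1=s_2t_2$. In a linked pair each site still has law $Q$, the pair $(u_1,u_2)$ is uniform, and so is $(v_1,v_2)$.

Take $n$ independent linked pairs, that is $N=2n$ sites. Let $U$ and $V$ be the two lists of views, let $s,t\in\{\pm1\}^N$ be the lists of signs, and let $X$ be the list of all $2N$ strings. A {\em rectangular process} produces a transcript $\Pi$ and new lists of $N$ views, $U'=(s'_i,x'_i)_i$ and $V'=(t'_i,y'_i)_i$, with
\begin{equation}\label{eq:rect}
\Pr(\Pi,U',V'\,|\,s,t,X)=f_1(\Pi,U',U)\,f_2(\Pi,V',V)
\end{equation}
for some nonnegative functions $f_1,f_2$. Every classical protocol between a holder of $U$ and a holder of $V$ has this form. We will show that such a process cannot cheaply turn linked pairs into independent sites.

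We use two standard facts. Marton's inequality~\cite{Marton} says that a random $a\in\{\pm1\}^n$ can be coupled with a uniform $\bar a$ so that $\E\,d_H(a,\bar a)\le\sqrt{n(n-H(a))}$. For $h:\{\pm1\}^n\to\{\pm1\}$, let $W^r(h)$ be the sum of its squared Fourier coefficients of degree $r$. The Friedgut--Kalai--Naor theorem~\cite{FKN} says that $h$ differs from some function $p\mapsto\pm p_j$ on at most a fraction $O(1-W^1(h))$ of the inputs, with an absolute implied constant.

\begin{theo}\label{theo:classical}
There is a constant $\epsilon>0$ such that, for every $L\ge1/\epsilon$ and every $n$, no rectangular process satisfies all of the following:

{\rm(a)} $I(\Pi;UV)\le\epsilon N$;

{\rm(b)} $H(U'|\Pi)\ge(L+1-\epsilon)N$;

{\rm(c)} the law of $(U',V')$ is within distance $\epsilon$ of $Q^{\otimes N}$.
\end{theo}
\noindent{\em Proof}: Suppose that all three hold. In this proof $o(1)$ denotes a quantity bounded by a function of $\epsilon$ alone that vanishes as $\epsilon\to0$, and $o(N)$ means $o(1)N$.

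Number the sites so that $2j-1$ and $2j$ are linked. Put $a_j=s_{2j-1}$, $b_j=t_{2j-1}$ and $\gamma_j=s_{2j-1}s_{2j}=t_{2j-1}t_{2j}$. Then $a,b,\gamma,X$ are independent and uniform, and $\ip st=2\ip ab$. Let $G=(\Pi,X,\gamma)$. By Eq.~(\ref{eq:rect}), the pairs $(a,U')$ and $(b,V')$ are independent given $G$. Also $I(\Pi;stX)=I(\Pi;UV)$, so
\begin{equation}\label{eq:Ginfo}
I(G;ab)\le\epsilon N,\qquad I(\Pi;X)\le\epsilon N .
\end{equation}

{\em Step 1: the outputs cannot agree more often than the inputs.}
A {\em recoupling} is the following experiment. Draw $G$. Draw $a$ and $b$ from any coupling of their conditional laws given $G$. Then draw $U'$ from its law given $(\Pi,U)$ and, independently, $V'$ from its law given $(\Pi,V)$. This leaves the laws of $(G,a,U')$ and of $(G,b,V')$ unchanged. We claim that every recoupling satisfies
\begin{equation}\label{eq:agree}
\E\ip{s'}{t'}\le\E\ip st+o(N).
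\end{equation}

Let $J$ count the sites with $s_j=t_j$. Let $K$ count the output sites with $s'_i=t'_i$ and $x'_i=y'_i$. Given $V'$, we can describe $U'$ by $s'$, the set counted by $K$, and $N-K$ strings. So $H(U'|\Pi V')\le2N+L(N-\E K)$, and (b) gives
\[
I(U';V'|\Pi)\ge L\,\E K-(1+\epsilon)N .
\]
On the other hand $H(X|\Pi st)\ge2NL-(2+\epsilon)N$ by Eq.~(\ref{eq:Ginfo}), and $(U,V)$ displays all but $J$ of the strings. Hence $H(UV|\Pi)\ge2NL-(2+\epsilon)N-L\,\E J$, and
\[
I(U;V|\Pi)\le L\,\E J+(4+\epsilon)N .
\]
Data processing gives $\E K\le\E J+(5+2\epsilon)N/L=\E J+o(N)$.

It remains to count the output sites with equal signs and unequal strings. Fix $G$, a site $i$ and a sign. Let $e$ be the conditional probability, in the recoupling, that $s'_i$ and $t'_i$ both equal this sign while $x'_i\ne y'_i$. Let $e_0$ be the same probability in the original process. Let $\mu$ and $\nu$ be the unnormalized laws of $x'_i$ and $y'_i$ on this event in the recoupling. Each has mass $e$, and $\mu(x)+\nu(x)\le e$ for every $x$. The original process has the same marginals and makes the two outputs independent, so
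\[
e_0\ge\sum_{x\ne y}\mu(x)\nu(y)\ge e^2-\tfrac14\sum_x(\mu(x)+\nu(x))^2\ge\tfrac12e^2 .
\]
By (c), the sum of $\E e_0$ over the $2N$ choices of site and sign is at most $\epsilon N$. By Cauchy--Schwarz, the sum of $\E e$ is at most $2\sqrt\epsilon N$. Since $\ip st=2J-N$, Eq.~(\ref{eq:agree}) follows.

{\em Step 2: the output signs are essentially copies of the input signs.}
For each value of $G$, use Marton's inequality to couple $a$ with a uniform $\bar a$, and $b$ with a uniform $\bar b$. By Eq.~(\ref{eq:Ginfo}), both expected Hamming distances are $o(N)$. Define $G$-dependent maps from $\{\pm1\}^n$ to $[-1,1]^N$ by
\[
F(p)=\E[s'\,|\,G,\bar a=p],\qquad \tilde F(q)=-\E[t'\,|\,G,\bar b=-q].
\]
Let $(p,q)$ be any coupling of two uniform strings, possibly depending on $G$. Setting $\bar a=p$ and $\bar b=-q$, and drawing $a$ and $b$ from their conditional laws, defines a recoupling. Equation~(\ref{eq:agree}) then reads
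\begin{equation}\label{eq:test}
\E\ip{F(p)}{\tilde F(q)}\ge2\,\E\ip pq-o(N).
\end{equation}
We apply this to three couplings.

First take $q=p$, which gives $\sum_i\E(1-F_i\tilde F_i)=o(N)$. Let $h_i\in\{\pm1\}$ be the sign of $F_i$. Both $|h_i-F_i|$ and $|h_i-\tilde F_i|$ are at most $2(1-F_i\tilde F_i)$. So $F$ and $\tilde F$ are within $o(N)$ of $h=(h_i)_i$ in expected $\ell_1$ distance, and may be replaced by $h$ in Eq.~(\ref{eq:test}). Note also that independent $p$ and $q$ reproduce the original process. There $\E\ip{s'}{t'}=o(N)$ by (c), which shows that $\sum_i\E W^0(h_i)=o(N)$.

Second, obtain $q$ from $p$ by flipping each sign independently with probability $1/4$. Then Eq.~(\ref{eq:test}) becomes $\sum_i\E\sum_r2^{-r}W^r(h_i)\ge N/2-o(N)$. Since
\[
\sum_r2^{-r}W^r\le W^0+\tfrac12-\tfrac14(1-W^1),
\]
we get $\sum_i\E(1-W^1(h_i))=o(N)$. By the Friedgut--Kalai--Naor theorem there are indices $j(i)$ and signs $\eta_i$, depending only on $G$, such that the map $(Rp)_i=\eta_ip_{j(i)}$ satisfies $\E\,d_H(h(p),Rp)=o(N)$.

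Third, let $d_j$ be the number of $i$ with $j(i)=j$, and obtain $q$ from $p$ by flipping the signs in $S=\{j:d_j>2\}$. Equation~(\ref{eq:test}), with $R$ in both places, gives $\E\sum_{j\in S}(d_j-2)=o(N)$. As $\sum_jd_j=2n$, we can make every $d_j$ equal to 2 by changing $o(N)$ of the indices $j(i)$ on average.

After this change, $\ip{Ra}{Rb}=2\ip ab=\ip st$. Moreover $\E\,d_H(s',R\bar a)=\frac12\E\|F(\bar a)-R\bar a\|_1=o(N)$. The same holds for $t'$ and $\bar b$, because $R$ is odd. Returning to $a$ and $b$, we conclude that
\begin{equation}\label{eq:route}
\E\,d_H(s',Ra)=o(N),\qquad\E\,d_H(t',Rb)=o(N).
\end{equation}

{\em Step 3: the change in the inner product is cheap to announce.}
From now on we work in the original process. Let $S_1$ be the set where $s'$ and $Ra$ differ, and $S_2$ the set where $t'$ and $Rb$ differ. Let $Y$ consist of $G$, $S_1$, $S_2$, and the entries of $Ra$ and $Rb$ on $S_1\cup S_2$. Then $\ip{s'}{t'}-\ip st$ is a function of $Y$.

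Given $G$, each value of $Y$ is the intersection of an event about $(a,U')$ with an event about $(b,V')$. So $a$ and $b$ are independent given $Y$. Equation~(\ref{eq:route}) gives $H(Y|G)=o(N)$, and hence $I(Y;ab)=o(N)$. Put $Z=\ip st/\sqrt N$. Lemma~\ref{lem:gh} now gives
\begin{equation}\label{eq:blind}
\E\big(\E[Z|Y]\big)^2=o(1).
\end{equation}

{\em Step 4: the fluctuations do not match.}
We have $\E Z^2=2$ and $\E Z^4\le12$. By (c), we can extend the probability space by a normalized sum $\tilde Z$ of $N$ independent uniform signs that equals $\ip{s'}{t'}/\sqrt N$ except with probability $\epsilon$. It has $\E\tilde Z^2=1$ and $\E\tilde Z^4\le3$. For $\Delta=\tilde Z-Z$, Cauchy--Schwarz gives
\[
|\E[Z\Delta]|\ge2-\sqrt2>0.58 .
\]
But $\Delta$ equals a function $\phi(Y)$ except with probability $\epsilon$. Write $[\,\cdot\,]$ for truncation to the interval from $-30$ to $30$. Then
\begin{align*}
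|\E\,Z(\Delta-[\Delta])|&\le\tfrac1{30}\E|Z|\Delta^2\le\tfrac1{30}\sqrt6\,(1+\sqrt2)^2<\tfrac12,\\
|\E\,Z([\Delta]-[\phi(Y)])|&\le60\sqrt{2\epsilon},\\
|\E\,Z[\phi(Y)]|&\le30\,\E\big|\E[Z|Y]\big|=o(1),
\end{align*}
where the last line uses Eq.~(\ref{eq:blind}). Thus $|\E[Z\Delta]|\le\frac12+o(1)$, a contradiction when $\epsilon$ is small enough.\done

\section{The Advantage of a Little Quantum Communication}

In this section we prove the main result. We first recall the two kinds of transformation. Let $\Gamma$ be the $m$-party Cat state $(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$. One copy of $\Gamma$ lets any party teleport a qubit to any other.

We write $\rho\tolocc\sigma$ if, for every $\delta>0$ and all large $n$, some LOCC protocol maps $\rho^{\otimes n}$ to within distance $\delta$ of $\sigma^{\otimes n'}$ with $n'\ge(1-\delta)n$. We write $\rho\toloccq\sigma$ if, for every $\delta>0$ and all large $n$, some LOCC protocol maps $\rho^{\otimes n}\otimes\Gamma^{\otimes\lfloor\delta n\rfloor}$ to within distance $\delta$ of $\sigma^{\otimes n}$.\footnote{Reference~\cite{TS} uses fidelity and asks only for some $n$. Neither difference affects Theorem~\ref{theo:main}, since our protocol works for all large $n$ and our lower bound holds for every $n$.}

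Classical communication is free in LOCC. To use Theorem~\ref{theo:classical}, we must therefore store the views so that they are hard to read. Parties $A$ and $B$ will hold $U$ in the phase of an entangled state, and party $C$ will hold $V$ in a basis that she does not know. Both devices are familiar. The phases form a Sidon set, and such sets obey a fourth moment inequality~\cite{Rudin}. The unknown basis is a form of locking~\cite{DHLST,HLSW,FHS}, which we obtain by a standard Dvoretzky-type argument~\cite{FLM}.

\begin{lem}\label{lem:codes}
{\rm(i)} Let $\Lambda=\{0,\dots,|\Lambda|-1\}$ and $d=2^{|\Lambda|+1}$, and put
\[
\ket{\Phi_\lambda}=\frac1{\sqrt d}\sum_{x=0}^{d-1}e^{2\pi i\,2^\lambda x/d}\ket{xx},\qquad\lambda\in\Lambda .
\]
Every unit vector in the span of the $M$-fold products of these orthonormal states has entropy of entanglement at least $M(\log d-1)$.

{\rm(ii)} For every integer $k\ge1$ and $D=2^{k^2}$, there are $2^k$ orthonormal bases $\{\ket{\varphi_{\kappa,v}}\}_v$ of $\mathbb C^D$ with the following property. If $\ket\varphi$ is a product of $M$ of these vectors, chosen independently and uniformly, then every state $\omega$ on $(\mathbb C^D)^{\otimes M}$ satisfies
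\begin{equation}\label{eq:lock}
\E\big(D^M\bra\varphi\omega\ket\varphi\big)^{1+1/k}\le2^{14M}.
\end{equation}
\end{lem}
\noindent{\em Proof}: In both parts we use that, for $q\ge2$, the $\ell_2\to\ell_q$ operator norm is submultiplicative under tensor products. This follows from Minkowski's inequality.

(i) A sum $2^\lambda+2^{\lambda'}$ modulo $d$ determines the unordered pair $\{\lambda,\lambda'\}$. Hence $f(x)=\sum_\lambda c_\lambda e^{2\pi i2^\lambda x/d}$ satisfies $\E_x|f|^4\le2\|c\|_2^4$. For $M$ factors the constant is at most $2^M$. A unit vector in the span has the form $d^{-M/2}\sum_xf(x)\ket{xx}$, so its reduced state has purity $d^{-M}\E_x|f|^4\le(2/d)^M$. The entropy is at least minus the logarithm of the purity.

(ii) Let $q=2+2/k\le4$. Choose $2^k$ independent Haar random unitaries $W_\kappa$, and put $\mathcal W\psi=(W_\kappa\psi)_\kappa$. For a fixed unit vector $\psi$, the $W_\kappa\psi$ are independent uniform unit vectors. Each coordinate has fourth moment at most $2/D^2$, so $\E\|\mathcal W\psi\|_q^q\le2\cdot2^kD^{1-q/2}=2$.

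The $\ell_q$ norm is 1-Lipschitz for the Euclidean distance. On a product of unit spheres of $\mathbb C^D$, a 1-Lipschitz function exceeds its mean by $y$ with probability at most $e^{-(D-1)y^2}$, whatever the number of factors~\cite{Ledoux}. Take $y=3$ and a $\frac12$-net of the sphere with at most $5^{2D}$ points. With positive probability $\|\mathcal W\psi\|_q\le5$ on the whole net, and then $\|\mathcal W\|_{2\to q}\le10$.

Fix such unitaries and put $\ket{\varphi_{\kappa,v}}=W_\kappa^\dagger\ket v$. For $\omega=\proj\psi$, the left side of Eq.~(\ref{eq:lock}) equals $\|\mathcal W^{\otimes M}\psi\|_q^q\le10^{4M}\le2^{14M}$. Convexity covers mixed $\omega$.\done

We can now define the states. Take $\epsilon$ from Theorem~\ref{theo:classical} and an integer $L\ge1/\epsilon$. Let $k\ge22(L+1)/\epsilon$ be a multiple of $L+1$, and put $\ell=k^2/(L+1)$. A list of $\ell$ views then takes $D=2^{k^2}$ values.

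A {\em block} carries a label $w=(\kappa,u,v)$, where $\kappa$ is a $k$-bit key and $u,v$ are lists of $\ell$ views. Identify the set of pairs $(\kappa,u)$ with $\Lambda$, so that $|\Lambda|=2^kD$. The block is in the state
\begin{equation}
\ket w=\ket{\Phi_{\kappa,u}}^{AB}\otimes\ket{\varphi_{\kappa,v}}^{C}.
\end{equation}
These vectors are orthonormal. Let $\tau=\E\proj w$, where $\kappa$ is uniform and $(u,v)$ are the views of $\ell$ independent sites. Our source and target are
\begin{equation}\label{eq:states}
\rho=\E\big[\proj{w_1}\otimes\proj{w_2}\big],\qquad\sigma=\tau\otimes\tau .
\end{equation}
In $\rho$ the two keys are independent and uniform, and the $j$th sites of the two blocks form a linked pair, independently for each $j$. Thus each block of $\rho$ has marginal $\tau$. Both states are separable across the cut $AB|C$.

We start with the protocol. It uses the distributed simulation of quantum queries due to Buhrman, Cleve and Wigderson~\cite{BCW}. Random permutations are also used to dilute correlations in~\cite{Wyderka,PG}.

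\begin{lem}\label{lem:protocol}
Using LOCC and $O(\sqrt n\log^3n)$ Cat states, $\rho^{\otimes n}$ can be converted to $\sigma^{\otimes n}$ with an error that vanishes as $n\to\infty$.
\end{lem}
\noindent{\em Proof}: The input consists of two rows of $n$ blocks. The parties treat each row separately. Let $p(w)$ be the law of a label, and let $\nu_w$ be the number of blocks in the row with label $w$. The number of labels is a constant, and we consider only those with $p(w)>0$.

The parties can ask coherently whether block $j$ has label $w$. The register $\ket j$ travels from $A$ to $B$, to $C$ and back to $A$, together with a register into which each party swaps its share of block $j$. Then $A$ flips an answer qubit if the assembled block is $\ket w$, and the swaps are undone. This takes $O(\log n)$ qubits of communication and leaves all the labels unchanged.

Quantum counting~\cite{BHMT} with $r$ such queries estimates $\nu_w$ to within $O(n/r)$ with probability at least $8/\pi^2$. Take $r=\lceil\sqrt n\log n\rceil$ and the median of $O(\log n)$ runs. Round the estimates, and adjust one of them so that they sum to $n$. With probability tending to one this gives integers $\hat\nu_w$ such that $e=\nu-\hat\nu$ has entries of size $O(\sqrt n/\log n)$.

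Next $A$ draws a count vector $\mu$ from the multinomial law with $n+r$ trials and probabilities $p$. The difference $\mu_w-\hat\nu_w$ has the positive drift $rp(w)$ and fluctuations of order $\sqrt n$. So with probability tending to one it is nonnegative for every $w$. In that case $A$ prepares $\mu_w-\hat\nu_w$ new copies of $\ket w$ for each $w$ and distributes them, at a cost of $O(r)$ qubits. Finally the parties apply a common uniformly random permutation to the $n+r$ blocks.

The new row is uniformly ordered and has counts $\mu+e$. Here $e$ is independent of $\mu$, and its entries sum to zero. Moving one count from one label to another changes the law of $\mu$ by a distance $O(1/\sqrt n)$. Indeed, given the other counts, this is a unit shift of a binomial variable, which has $\Theta(n)$ trials except with exponentially small probability. So the laws of $\mu+e$ and $\mu$ are at distance $O(1/\log n)$.

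Now condition on the initial labels and the estimates in both rows. Outside an event of vanishing probability, each new row is at vanishing distance from $\tau^{\otimes(n+r)}$. The two rows are independent under this conditioning, since they use independent count vectors and permutations. Discarding the last $r$ blocks of each row completes the conversion.\done

Now we show that LOCC cannot do the same.

\begin{lem}\label{lem:converse}
Let $\delta=\min\{\epsilon,(2\log d)^{-2}\}$. For no $n\ge1$ and $n'\ge(1-\delta)n$ does an LOCC protocol map $\rho^{\otimes n}$ to within distance $\delta$ of $\sigma^{\otimes n'}$.
\end{lem}
\noindent{\em Proof}: Suppose that one does. By discarding outputs we may assume $n'\le n$. There are $M=2n$ input blocks, $M'=2n'$ output blocks, and $N=\ell M$ input sites. Write $w=(\kappa,U,V)$ for the list of all input labels. Both $(\kappa,U)$ and $(\kappa,V)$ are uniform.

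We refine the protocol without changing its output. The parties speak in a fixed cyclic order, each outcome corresponds to one Kraus operator and is announced, and discarded systems are measured.\footnote{We take protocols with finitely many rounds and outcomes. The bound is uniform, so it extends to limits of such protocols with $\delta/2$ in place of $\delta$.} The transcript $c=(c_1,\dots,c_T)$ then has a Kraus operator $A_c\otimes B_c\otimes C_c$. Given $w$ and any part $c_{\le i}$ of the transcript, the state is pure and is a product across $AB|C$. We will build a rectangular process that contradicts Theorem~\ref{theo:classical}.

{\em Step 1: $A$ and $B$ reveal little.}
Let $E_i$ be the average entanglement between $A$ and $B$ given $w$ and $c_{\le i}$. Then $E_0=M\log d$. On average the final state of $AB$ has weight at most $\delta$ outside the span in Lemma~\ref{lem:codes}(i). Its average distance from a unit vector in that span is therefore at most $\sqrt\delta$. Two states of dimension $d^{M'}$ at distance $y$ differ in entropy by at most $yM'\log d+1$~\cite{Audenaert}. Hence
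\[
E_0-E_T\le(M-M')\log d+M'+\sqrt\delta M'\log d+1\le3M .
\]

To relate this loss to information we follow Badzi\k{a}g {\em et al.}~\cite{BHSS}. Put
\[
\chi_i=I(w;A|c_{\le i})+I(w;B|c_{\le i}).
\]
Then $\chi_0=0$, since every $\Phi_\lambda$ is maximally entangled. Suppose that $A$ sends $c_i$. Data processing gives $I(w;c_i|c_{<i})\le I(w;A|c_{<i})-I(w;A|c_{\le i})$. Also $I(w;B|c_{\le i})=S(B|c_{\le i})-E_i$, and $S(B|c_{\le i})\le S(B|c_{<i})$ because $B$'s system is untouched. Thus
\[
I(w;c_i|c_{<i})\le(\chi_{i-1}-\chi_i)+(E_{i-1}-E_i).
\]
The same holds when $B$ speaks. When $C$ speaks, $E_i=E_{i-1}$ and $\chi_i\le\chi_{i-1}$, so the right side is nonnegative. Summing over all steps gives
\begin{equation}\label{eq:AB}
\sum_{i:\ A\text{ or }B\text{ speaks}}I(w;c_i|c_{<i})\le3M .
\end{equation}

{\em Step 2: $C$ reveals little.}
Let $\ket{\varphi_{\kappa,V}}$ be $C$'s input, and put
\[
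g(c,w)=D^M\,\frac{\|C_c\ket{\varphi_{\kappa,V}}\|^2}{\tr C_c^\dagger C_c}.
\]
This is the product, over the steps at which $C$ speaks, of the ratio of two conditional probabilities of her message. The first is the true one given $w$ and $c_{<i}$. The second is the one for a maximally mixed input, and it does not depend on $w$. By the nonnegativity of relative entropy, the sum of $I(w;c_i|c_{<i})$ over these steps is at most $\E\log g$. With Eq.~(\ref{eq:AB}) this gives
\[
I(w;c)\le3M+\E\log g .
\]
For each $c$, apply the variational inequality $\E_P\log f\le S(P\|P_0)+\log\E_{P_0}f$. Take $P$ and $P_0$ to be the posterior and prior laws of $w$, and $f=g^{1+1/k}$. Equation~(\ref{eq:lock}) with $\omega\propto C_c^\dagger C_c$ bounds the last term, so
\[
(1+1/k)\,\E\log g\le I(w;c)+14M .
\]
The two inequalities together give
\begin{equation}\label{eq:info}
\E\log g\le17kM,\qquad I(w;c)\le20kM .
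\end{equation}

{\em Step 3: the labels held by $AB$ cannot be erased.}
Measure the output of $AB$ in the generalized Bell basis, which contains all products of the $\Phi_\lambda$. Call the outcome $z$. Let $P$ be the law of $(w,c,z)$, and let $P_1$ be its law when $C$'s input is replaced by the maximally mixed state. Then $P=gP_1$. So the relative entropy between the two laws of $(c,z)$ is at most $\E\log g$.

The input of $AB$ is a uniform mixture of $|\Lambda|^M$ orthonormal vectors in the span of the $\ket{xx}$. It is therefore at most $(d/|\Lambda|)^M$ times the separable state $d^{-M}\sum_x\proj{xx}$. Let $P_2$ be the law of $(c,z)$ when we also substitute this separable state. Then the output of $AB$ is separable given $c$, so its overlap with a maximally entangled state is at most $d^{-M'}$. Hence
\[
P_1(c,z)\le(d/|\Lambda|)^MP_2(c,z)\le(d/|\Lambda|)^Md^{-M'}P_2(c).
\]
Inserting this in the relative entropy, and using that $\sum_cP(c)\log(P(c)/P_2(c))\ge0$, we find
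\begin{equation}\label{eq:noerase}
H(z|c)\ge M\log|\Lambda|-(M-M')\log d-\E\log g\ge M\log|\Lambda|-M-17kM .
\end{equation}

{\em Step 4: the classical process.}
If $z$ is a product of the $\Phi_\lambda$, read from it the output keys $\kappa'$ and the views $U'$. Otherwise, which happens with probability at most $\delta$, give them fixed default values. Then $H(z|\kappa'U')\le1+2\delta M\log d\le2M$. Measure $C$'s output in the bases $\kappa'$ to obtain $V'$, and put $\Pi=(c,\kappa,\kappa')$. The probability of $(\Pi,U',V')$ given the input sites is
\[
\Big(2^{-kM}\sum_{z\mapsto(\kappa',U')}\big|\bra zA_c\otimes B_c\ket{\Phi_{\kappa,U}}\big|^2\Big)\,
\big|\bra{\varphi_{\kappa',V'}}C_c\ket{\varphi_{\kappa,V}}\big|^2 ,
\]
which has the form of Eq.~(\ref{eq:rect}). The keys $\kappa,\kappa'$ have at most $2kM$ bits in total. Equations~(\ref{eq:info}) and~(\ref{eq:noerase}) therefore give
\[
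I(\Pi;UV)\le22kM,\qquad H(U'|\Pi)\ge M\log D-22kM .
\]
Here $M\log D=(L+1)N$ and $22kM=22(L+1)N/k\le\epsilon N$.

On $\sigma^{\otimes n'}$ the same measurements give exactly $Q^{\otimes\ell M'}$. So the law of $(U',V')$ is within $\delta\le\epsilon$ of that law. Finally, append $N-\ell M'$ fresh independent samples of $Q$ to the outputs and include them in $\Pi$. This preserves the rectangular form and all three bounds. We have obtained (a), (b) and (c) of Theorem~\ref{theo:classical}, which is impossible.\done

The two lemmas together give the main result.

\begin{theo}\label{theo:main}
For every $m\ge3$ there are finite dimensional $m$-party states $\rho$ and $\sigma$ such that
\begin{equation}
\rho\toloccq\sigma\qquad\text{but}\qquad\rho\not\leadsto_{\rm LOCC}\sigma .
\end{equation}
More precisely, $O(\sqrt n\log^3n)$ Cat states suffice to convert $\rho^{\otimes n}$ to $\sigma^{\otimes n}$ with vanishing error. Without them, there is a constant $\delta>0$ such that every LOCC protocol producing at least $(1-\delta)n$ copies has error greater than $\delta$, for every $n$.
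\end{theo}
\noindent{\em Proof}: For $m=3$ take the states of Eq.~(\ref{eq:states}) and apply Lemmas~\ref{lem:protocol} and~\ref{lem:converse}. For $m>3$ give the other parties trivial systems. The protocol is unchanged. So is the lower bound, because $A$ can simulate the other parties.\done

\section{Catalysis, Correlated Copies and Distillability}

In this section we draw three consequences of Theorem~\ref{theo:main}, and then ask where the two classes still agree. Let $R(\rho\to\sigma)$ be the supremum of the rates that LOCC achieves with vanishing error. For our states $R(\rho\to\sigma)\le1-\delta$.

The first consequence concerns the other class of~\cite{BPRST}. A CLOCC transformation is an asymptotic LOCC transformation of $\rho\otimes\Upsilon$ into $\sigma\otimes\Upsilon$, for some catalyst $\Upsilon$. Lemma~\ref{lem:protocol} consumes only $o(n)$ Cat states, so $\rho\otimes\Gamma\tolocc\sigma\otimes\Gamma$. Hence {\em CLOCC is strictly more powerful than asymptotic LOCC}, and a Cat state is enough as the catalyst.

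The second concerns marginal rates~\cite{GKS}, where each output copy must be accurate but the copies may be correlated. Such correlations do not help when the source or the target is a bipartite pure state, and Wyderka {\em et al.}~\cite{Wyderka} ask whether this remains so between two mixed states. Their setting has two parties. With three parties the answer is no. Doing nothing converts $\rho$ to $\tau$ at marginal rate 2, whereas $R(\rho\to\tau)\le2(1-\delta)$. Thus {\em correlations between the output copies can strictly increase a conversion rate}.

The third concerns continuity. Let $\rho_p=(1-p)\rho+p\Gamma$, with the two terms on locally orthogonal subspaces. For $p>0$ the parties can sort their copies and obtain a linear number of Cat states. Lemma~\ref{lem:protocol} then gives $R(\rho_p\to\sigma)\ge1-p$, while $R(\rho_0\to\sigma)\le1-\delta$. So {\em LOCC conversion rates are not continuous in the source}. In contrast, the bipartite distillable entanglement is continuous~\cite{SS}.

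A state is {\em cat-distillable} if it yields Cat states at a positive rate under LOCC. Thapliyal and Smolin~\cite{TS} observed that LOCCq and LOCC agree when the source has this property. An elementary argument shows that it also suffices for the target to have it.

\begin{lem}\label{lem:target}
If $\sigma$ is cat-distillable and $\rho$ is any state, then $\rho\toloccq\sigma$ implies $\rho\tolocc\sigma$.
\end{lem}
\noindent{\em Proof}: Fix two parties. For some $r>0$, the state $\sigma^{\otimes n}$ yields a maximally entangled state of dimension $K\ge2^{rn}$ between them, with vanishing error. So for any small fixed $\eta<r$ and large $n$, the state $\rho^{\otimes n}\otimes\Gamma^{\otimes\lfloor\eta n\rfloor}$ yields an output whose overlap with that maximally entangled state is at least $1/2$.

Now $\Gamma\le2\Gamma_0$, where $\Gamma_0$ is the equal mixture of $\ket{0\cdots0}$ and $\ket{1\cdots1}$. The parties can prepare $\Gamma_0$ for free. Using it in place of $\Gamma$, they reach overlap at least $2^{-\eta n-1}>1/K$ from $\rho^{\otimes n}$ alone. A $K\times K$ state with overlap greater than $1/K$ is distillable~\cite{HH}. Hence every pair of parties can distill EPR pairs from $\rho$, and so $\rho$ is cat-distillable. The observation of~\cite{TS} now applies.\done

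\section{Discussion and Conclusions}

We have shown that the equivalence of LOCCq and asymptotic LOCC, which holds for all pure states, fails for mixed states of three or more parties. This answers the question of~\cite{TS} for those numbers of parties, and it separates CLOCC from asymptotic LOCC as well. The example shows that fluctuations of order $\sqrt n$, which usually affect only second order terms, can change the rate itself when the parties cannot measure them cheaply.

We have not settled the case of two parties. By~\cite{TS} and Lemma~\ref{lem:target}, a two-party example would need both states to be undistillable. Our proof uses one cut to hold the entanglement that makes the labels costly to read, and a second, separable cut to make the process rectangular. With two parties a single cut would have to do both jobs.

Our states have very large dimension and the gap $\delta$ is very small. We have made no attempt to optimize either. It would be interesting to find a small example, to learn whether the ratio of the two rates can be unbounded, and to determine whether much less than $\sqrt n$ qubits can ever change a rate.

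\end{document}
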